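# A short proof of the Hansen–Netuka convexity theorem for swept measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen and Netuka proved that a convex combination of balayages of a measure onto open sets is a limit of its balayages onto finite unions of disjoint balls. We give a short proof of their theorem in full generality, for classical and Riesz potentials together. The balls are centred on a cubic grid, and each radius is given by an explicit formula. A single potential estimate on the balls shows that they work.

## 1. The theorem and what is new

We use the setting of [HN1]. Let $X\subset\mathbb R^d$ be a nonempty open set, and assume one of the following.

* **Classical case:** $\alpha=2$, $d\ge2$, and $\mathbb R^d\setminus X$ is non-polar if $d=2$.
* **Riesz case:** $0<\alpha<2$ and $d>\alpha$.

Potential-theoretic notions refer to $-(-\Delta)^{\alpha/2}$. For $A\subset X$ put $A^c=X\setminus A$. Let $\mathcal M(\mathcal P(X))$ be the set of Radon measures $\nu$ on $X$ with $\nu(p)<\infty$ for some continuous real potential $p>0$ on $X$. The balayage of $\nu$ onto $A$, relative to $X$, is denoted by $\nu^A$. It is additive in $\nu$ and satisfies $\nu^A(p)\le\nu(p)$. Weak convergence means convergence on $C_c(X)$. Balls have positive radius, and a finite union may be empty.

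**Theorem 1** (Hansen–Netuka [HN1, Theorem 1.1]). *Let $W\subset X$ be open, and let $\nu\in\mathcal M(\mathcal P(X))$ satisfy $\nu(W^c)=0$. Let $U_1,\dots,U_k$ be open subsets of $W$, and let $\lambda_1,\dots,\lambda_k\ge0$ have sum $1$. Then there are finite unions $C_m$ of pairwise disjoint closed balls in $U_1\cup\dots\cup U_k$ such that*
$$\nu^{C_m\cup W^c}\longrightarrow\sum_{n=1}^k\lambda_n\,\nu^{U_n\cup W^c}\qquad\text{weakly.}$$

As shown in [HN1], this answers a question of Cole and Ransford [CR] on Jensen measures. It also implies that the extremal representing measures are dense among all representing measures.

**Previous proofs.** The proof in [HN1, §§2–4] has three stages.

1. Balayage onto an open set is approximated by balayage onto a lattice of small balls.
2. All the balls are shrunk simultaneously. The radii are found implicitly, as the maximal solution of a coupled system of inequalities. Iterated balayage and a Harnack inequality with constant close to $1$ show that the inequalities are equalities.
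3. The lattices for the different $U_n$ are separated by a pigeonhole argument. A second Harnack argument controls the mass on $W^c$.

The journal version [HN2] and the parabolic analogue [HN3] also rest on shrinking families of small sets. They contain further results, which are not treated here. I know of no other proof of Theorem 1.

**What is new.** The proof below needs none of these three stages. Let $G$ be the Green function of $W$, and let $\mu$ be the part of the target measure in $W$. Convexity enters only through the inequality $G\mu\le G\nu$.

In each small cube $Q$ we replace $\mu|_Q$ by the equilibrium distribution of the same mass on one ball. We choose the radius so that the ball's own potential fills the gap $G\nu-G\mu$. The new measure then has potential close to $G\nu$ on the balls, so it is close to the balayage of $\nu$ onto them. This is Proposition 2, and Theorem 1 follows from it by routine reductions.

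Section 5 is independent of that proof. It gives a still shorter argument for classical harmonic measures, the case that motivated [HN1].

**Credit for ideas.** Choosing small holes according to their capacity is the basic idea of the "crushed ice" problem and of homogenization in perforated domains. See [K, RT, CM, BDM], and [CaM] for the fractional Laplacian. In that language our holes have capacity density $\mu/(G\nu-G\mu)$. No result from that literature is used. Discarding a small part of $\nu$ and working relative to $W$ are devices that also appear in [HN1].

## 2. Standard facts

Let $(Y_t)$ be Brownian motion in $\mathbb R^d$ if $\alpha=2$, and the isotropic $\alpha$-stable process otherwise. It is a strong Markov process with right-continuous paths, and $Y_t$ has a density for each $t>0$. Put
$$T_A=\inf\{t>0:Y_t\in A\},\qquad \tau=T_{\mathbb R^d\setminus W}.$$
By Hunt's theorem, balayage measures are hitting distributions [BH, Ch. VI]. Thus, for a finite measure $\nu$ on $W$, a Borel set $A\subset W$ and $f\in C_c(X)$,
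$$\nu^{A\cup W^c}(f)=E^\nu f(Y_{T_A\wedge\tau}).\tag{1}$$
Here $f$ is extended by $0$, and $f(Y_\infty)=0$. The function $Hf(x)=E^xf(Y_\tau)$ is harmonic, hence continuous, on $W$.

For compact $K\subset W$ and $x\in W$, define a subprobability measure on $K$ by
$$P_K(x,\cdot)=P^x[\,Y_{T_K}\in\cdot\,,\ T_K<\tau\,].$$
Then $\nu P_K$ is the balayage of $\nu$ onto $K$ relative to $W$.

Put $g(t)=t^{\alpha-d}$ if $d>\alpha$, and $g(t)=\log(1/t)$ if $d=\alpha=2$, with $g(0)=\infty$. Let $G\ge0$ be the Green function of $W$, normalized to have singularity $g$. Write $G\sigma=\int G(\cdot,y)\,d\sigma(y)$, and likewise for other kernels. We use four textbook facts.

**(A) The Green function.** $G$ is symmetric, and $G(x,y)-g(|x-y|)$ extends to a continuous real function on $W\times W$. Every $f\in C_c^\infty(W)$ satisfies $f=\int_WG(\cdot,y)\varphi(y)\,dy$ on $W$, where $\varphi\in L^1(W)$ is a constant multiple of $(-\Delta)^{\alpha/2}f$. (See [AG, Ch. 4] and [BKK, §2].)

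**(B) Hunt's switching identity.** For every finite measure $\sigma$ on $W$ and every compact $K\subset W$, we have $G(\sigma P_K)=P_K(G\sigma)\le G\sigma$ on $W$. (See [BG, §VI.1].)

**(C) Balls are regular.** If $K\subset W$ is a finite union of closed balls, then $P_K(x,\cdot)$ is the unit mass at $x$ for every $x\in K$. (This is the cone criterion.)

**(D) The equilibrium measure of a ball.** There is a constant $\kappa=\kappa(d,\alpha)\in(0,1]$ such that every closed ball $B$ of radius $r$ carries a probability measure $\sigma_B$ with
$$\int g(|x-z|)\,d\sigma_B(z)=g(\kappa r)\qquad(x\in B).$$

For $\alpha=2$, the measure $\sigma_B$ is normalized surface measure and $\kappa=1$. For $\alpha<2$, it has density proportional to $(r^2-|z-z_0|^2)^{-\alpha/2}$, where $z_0$ is the centre [L, Ch. II]. The form $g(\kappa r)$ of the constant follows by scaling, and taking $x=z_0$ gives $\kappa\le1$.

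## 3. The construction

**Proposition 2.** *Let $V\subset W$ be open, let $\nu$ be a finite measure on $W$, and let $\mu$ be a finite measure with compact support in $V$. Suppose that on $V$ the potentials $G\mu$ and $G\nu$ are finite and continuous, and $G\mu\le G\nu$. Then there are finite unions $C_m$ of pairwise disjoint closed balls in $V$ such that*
$$\nu P_{C_m}(f)\to\mu(f)\qquad\text{for every continuous }f\colon W\to\mathbb R.$$

*Proof.* Fix a compact neighbourhood $L\subset V$ of $\operatorname{supp}\mu$. Fix $\varepsilon>0$ and put
$$w=G\nu-G\mu+\varepsilon\quad\text{on }L,\qquad c=3d/\kappa .$$
Then $w$ is continuous and $w\ge\varepsilon$.

**Step 1: splitting the kernel.** For $\delta>0$ let $s_\delta=(g-g(\delta))^+$. Since $g-s_\delta=\min\{g,g(\delta)\}$ is finite and continuous on $[0,\infty)$, fact (A) gives
$$G(x,y)=s_\delta(|x-y|)+F_\delta(x,y),$$
with $F_\delta$ finite and continuous on $W\times W$.

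The functions $x\mapsto\int s_\delta(|x-y|)\,d\mu(y)=G\mu(x)-F_\delta\mu(x)$ are therefore finite and continuous on $L$. In particular $\mu$ has no atoms, so these functions decrease to $0$ as $\delta\downarrow0$. By Dini's theorem the convergence is uniform on $L$.

We have $s_\delta(t/c)=c^{d-\alpha}s_{c\delta}(t)$, also in the logarithmic case. So we can fix $\delta$ such that $s=s_\delta$ satisfies
$$\int s\big(|x-y|/c\big)\,d\mu(y)<\varepsilon\qquad(x\in L).\tag{2}$$
Write $F=F_\delta$. The function $s$ is nonincreasing and maps $(0,\delta)$ bijectively onto $(0,\infty)$.

**Step 2: the balls.** Partition $\mathbb R^d$ into a grid of half-open cubes of side $h<\min\{\delta,\varepsilon\}$. Keep only the finitely many cubes $Q$ with $\mu(Q)>0$. By uniform continuity we may take $h$ so small that each such $Q$ lies in $L$ and
$$|w(y)-w(z)|\le\varepsilon,\qquad \mu(W)\,|F(x,y)-F(x,z)|\le\varepsilon\qquad(y,z\in Q,\ x\in L).\tag{3}$$
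Let $x_Q$ be the centre of $Q$. Let $B_Q$ be the closed ball with centre $x_Q$ whose radius $r_Q$ is defined by
$$\boxed{\ \mu(Q)\,s(\kappa r_Q)=w(x_Q).\ }\tag{4}$$
For $y\in Q$ we have $|x_Q-y|/c\le\kappa h/4$. Hence (2) gives $\mu(Q)\,s(\kappa h/4)<\varepsilon\le w(x_Q)$, and so $r_Q<h/4$. Thus $B_Q\subset Q$, and different balls are more than $h/2$ apart. Put
$$C=\bigcup_QB_Q,\qquad \sigma=\sum_Q\mu(Q)\,\sigma_{B_Q}.$$

**Step 3: the estimate.** We claim that
$$|G\sigma-G\nu|\le4\varepsilon\quad\text{on }C.\tag{5}$$
Let $x\in B_Q$. Since $2r_Q<\delta$, we have $s(|x-z|)=g(|x-z|)-g(\delta)$ for all $z\in B_Q$. By (D) and (4),
$$\int_{B_Q}s(|x-z|)\,d\sigma(z)=\mu(Q)\,s(\kappa r_Q)=w(x_Q).$$
Together with the definition of $w$, this gives
$$G\sigma(x)=w(x_Q)+I+F\sigma(x),\qquad G\nu(x)=w(x)-\varepsilon+J+F\mu(x),$$
where
$$I=\int_{C\setminus B_Q}s(|x-z|)\,d\sigma(z),\qquad J=\int s(|x-y|)\,d\mu(y).$$

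By (2), $0\le J<\varepsilon$. To bound $I$, let $Q'\ne Q$, $z\in B_{Q'}$ and $y\in Q'$. Then $|y-z|\le\sqrt d\,h\le2\sqrt d\,|x-z|$, so $|x-y|\le c\,|x-z|$. Hence
$$s(|x-z|)\le s\big(|x-y|/c\big).$$
Integrate this against $d\sigma_{B_{Q'}}(z)\,d\mu(y)$ over $B_{Q'}\times Q'$, and sum over $Q'\neq Q$. By (2) we get $0\le I<\varepsilon$. Thus $|I-J|<\varepsilon$.

Finally, $\sigma$ and $\mu$ give the same mass to each cube. So (3) yields $|F\sigma(x)-F\mu(x)|\le\varepsilon$, as well as $|w(x_Q)-w(x)|\le\varepsilon$. This proves (5).

**Step 4: conclusion.** By (C), $\sigma P_C=\sigma$. Hence (B) gives
$$G\sigma=P_C(G\sigma),\qquad G(\nu P_C)=P_C(G\nu).$$
The measures $P_C(x,\cdot)$ are subprobability measures on $C$, and $G\nu$ is bounded on $C$. So by (5) the potentials $G\sigma$ and $G(\nu P_C)$ are bounded and differ by at most $4\varepsilon$ on all of $W$.

Let $f\in C_c^\infty(W)$, with $\varphi$ as in (A). By symmetry of $G$ and Fubini's theorem,
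$$|\nu P_C(f)-\sigma(f)|=\Big|\int_W\varphi\,\big(G(\nu P_C)-G\sigma\big)\,dy\Big|\le4\varepsilon\|\varphi\|_1 .$$
Comparing $\sigma$ and $\mu$ cube by cube, and using $h<\varepsilon$, we also have
$$|\sigma(f)-\mu(f)|\le\varepsilon\sqrt d\,\mu(W)\,\|\nabla f\|_\infty .$$

Let $C_m$ be the set $C$ obtained for $\varepsilon=1/m$. Then $\nu P_{C_m}(f)\to\mu(f)$ for all $f\in C_c^\infty(W)$. These measures are all carried by $L$, and $\nu P_{C_m}(L)\le\nu(W)$. Uniform approximation on $L$ extends the convergence to every continuous $f$. ∎

## 4. Proof of Theorem 1

Fix a continuous real potential $p>0$ on $X$ with $\nu(p)<\infty$. Since $\nu^A(p)\le\nu(p)$, the measures $\nu^A$ are uniformly bounded on each compact subset of $X$. Their weak convergence can therefore be tested on a countable set of functions $f\in C_c(X)$, which we may scale so that $|f|\le p$.

It thus suffices, given finitely many such $f$ and $\eta>0$, to find a finite union $C$ of pairwise disjoint closed balls in $U_1\cup\dots\cup U_k$ such that, for each of these $f$,
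$$\Big|\nu^{C\cup W^c}(f)-\sum_n\lambda_n\nu^{U_n\cup W^c}(f)\Big|<\eta.\tag{6}$$

**Step 1: simplifying $\nu$.** Replacing $\nu$ by a measure $\nu'\le\nu$ changes the left side of (6) by at most $2(\nu-\nu')(p)$, whatever $C$ is. Take the Lebesgue decomposition of $\nu$, truncate the density, and use inner regularity of the finite measure $p\nu$. We may then assume that
$$\nu=\rho\,dx+\nu_0,$$
where $\rho$ is bounded with compact support in $W$, and $\nu_0$ is a finite measure carried by a compact Lebesgue-null set $S\subset W$.

By (A) and the local integrability of $g(|\cdot|)$, the potential of $\rho\,dx$ is finite and continuous on $W$. The potential of $\nu_0$ is finite and continuous off $S$. Hence $G\nu$ is finite and continuous on the open set
$$V=(U_1\cup\dots\cup U_k)\setminus S .$$

**Step 2: replacing $U_n$ by a compact subset of $V$.** By right continuity, the hitting time of an open set is the infimum of the positive rational times at which the path lies in that set. Almost surely $Y_t\notin S$ for all rational $t>0$. Hence $T_{U_n\setminus S}=T_{U_n}$ almost surely.

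Write $U_n\setminus S$ as the union of an increasing sequence of sets $K_{n,j}$, each a finite union of closed balls, not necessarily disjoint. Then $T_{K_{n,j}}\downarrow T_{U_n}$ almost surely. By (1), right continuity and bounded convergence,
$$\nu^{K_{n,j}\cup W^c}(f)\to\nu^{U_n\cup W^c}(f)\qquad(j\to\infty).$$
So it suffices to prove (6) with each $\nu^{U_n\cup W^c}$ replaced by $\nu^{K_n\cup W^c}$, where $K_n\subset V$ is a finite union of closed balls.

**Step 3: applying Proposition 2.** Put
$$\mu=\sum_n\lambda_n\,\nu P_{K_n},\qquad v_n=G(\nu P_{K_n}).$$
By (B) and (C), $v_n\le G\nu$, with equality on $K_n$. As the potential of a finite measure on $K_n$, the function $v_n$ is lower semicontinuous on $W$, and finite and continuous off $K_n$. It is also finite and continuous at each $x\in K_n$, because
$$\limsup_{y\to x}v_n(y)\le G\nu(x)=v_n(x)<\infty .$$
Thus $\mu$ has compact support in $V$, and $G\mu=\sum_n\lambda_nv_n$ is finite, continuous and at most $G\nu$. Let $C_m\subset V$ be the sets given by Proposition 2.

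For every compact $K\subset W$,
$$f(Y_{T_K\wedge\tau})=f(Y_\tau)+1_{\{T_K<\tau\}}\big(f(Y_{T_K})-f(Y_\tau)\big).$$
Take expectations and apply the strong Markov property at $T_K$. By (1),
$$\nu^{K\cup W^c}(f)=\nu(Hf)+\nu P_K(f-Hf).$$
We use this first for $K=C_m$ and then for $K=K_n$. Since $f-Hf$ is continuous on $W$,
$$\lim_{m\to\infty}\nu^{C_m\cup W^c}(f)=\nu(Hf)+\mu(f-Hf)=\sum_n\lambda_n\,\nu^{K_n\cup W^c}(f).$$
So $C=C_m$ has the required property for large $m$. This proves Theorem 1. ∎

## 5. Complement: classical harmonic measures

Suppose that $\alpha=2$, that $\nu$ is a point mass, and that the holes need not be balls. Then even estimate (5) can be avoided: we replace $\mu$ by point masses and take a level set. This is the device behind Hilbert's lemniscate theorem; see [BEL] for a recent use in the plane.

For a bounded open set $D$ containing a fixed point $x$, let $\omega_D$ be its harmonic measure at $x$. Let $u_D$ be its Green function with pole $x$, extended by $0$.

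**Theorem 3** ([HN1, HN2]). *Let $\alpha=2$ and $d\ge2$. Let $D_1,\dots,D_k$ be bounded open sets containing $x$, with union $W$, and let $\lambda_1,\dots,\lambda_k\ge0$ have sum $1$. Then there are open sets $W_m$ with $x\in W_m\subset W$ such that $\omega_{W_m}\to\sum_n\lambda_n\omega_{D_n}$ weakly.*

*Proof.* Let $G$ be the Green function of $W$. For open $D$ with $x\in D\subset W$ we have the standard identities
$$\omega_D(f)=f(x)+a_d\int u_D\,\Delta f\,dy\quad\big(f\in C_c^\infty(\mathbb R^d)\big),\qquad u_D=u_W-G(\omega_D|_W)\ \text{ a.e. on }W,$$
where $a_d>0$ is a constant. By the first, it suffices to arrange that $u_{W_m}\to u:=\sum_n\lambda_nu_{D_n}$ in $L^1(W)$. By the second, $u=u_W-G\mu$ almost everywhere, where $\mu=\sum_n\lambda_n\omega_{D_n}|_W$ is a finite measure on $W\setminus\{x\}$.

The map $y\mapsto G(\cdot,y)$ is bounded and continuous from $W$ to $L^1(W)$. Indeed, the bound $0\le G(z,y)\le g(|z-y|)+\text{const}$ gives uniform integrability. Riemann sums therefore give finitely supported measures $\mu_m$ on $W\setminus\{x\}$ with $G\mu_m\to G\mu$ in $L^1(W)$. Put
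$$v_m=u_W-G\mu_m,\qquad W_m=\{y\in W:v_m(y)>0\}.$$

The function $v_m\colon W\to[-\infty,\infty]$ is continuous. So $W_m$ is open, contains $x$, and contains no atom of $\mu_m$. On $W_m\setminus\{x\}$ the function $v_m$ is harmonic, has the same singularity at $x$ as $u_W$, and satisfies $0<v_m\le u_W$. It tends to $0$ at every point of $\partial W_m$, except possibly at irregular boundary points of $W$, which form a polar set.

Thus $v_m-u_{W_m}$ extends to a bounded harmonic function on $W_m$ with boundary limit $0$ outside a polar set. By the maximum principle it vanishes. Hence $u_{W_m}=v_m^+\to u^+=u$ in $L^1(W)$. ∎
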